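\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\divi}{div}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\title[Diagonal splittings of Schubert varieties]{Diagonal splittings of Schubert varieties: Ramanathan's question in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanathan asked whether the square of a Schubert variety in characteristic $p$ has a Frobenius splitting compatible with the diagonal. Payne found a toric surface in type $\mathrm G_2$ with no such splitting, whereas the known results in type $\mathrm A$ are positive. We show that the answer in type $\mathrm A$ is negative for every $p$. Our counterexample is a Schubert variety for $SL_{11}$ which is a local complete intersection and has a small resolution, and the splitting fails to exist even locally. Consequently, the proportion of diagonally split Schubert varieties for $SL_n$ tends to zero. The obstruction comes from Cartan components attached to pairs of Weil divisors. We also prove that Wahl's conjecture holds for all smooth Schubert varieties of type $\mathrm A$ in characteristic other than $2$, which answers a question of Lauritzen and Thomsen in this type.
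\end{abstract}

\maketitle

\section*{Introduction}

A variety $X$ over a field of characteristic $p>0$ is \emph{diagonally split} if $X\times X$ has a Frobenius splitting compatible with the diagonal. The notion goes back to Ramanathan~\cite{Ra}, who showed that flag varieties are diagonally split and used such splittings to find the equations of Schubert varieties. On a diagonally split projective variety the multiplication of sections of ample line bundles is surjective. The local version of the property is useful too: Smolkin~\cite{Sm} proved that it gives explicit containments between symbolic and ordinary powers of prime ideals in strongly $F$-regular rings, determinantal rings among them.

Schubert varieties inherit the surjectivity of multiplication from the flag variety, but they do not inherit the splitting of the diagonal. Whether they are diagonally split was asked in~\cite[Remark 3.6]{Ra} and again in~\cite[p.~81]{BK}. Payne~\cite{Pa} characterized diagonally split toric varieties and deduced that the answer is negative for a Hirzebruch surface in the flag variety of type $\mathrm G_2$. This example comes from the multiple bond in the Dynkin diagram and says nothing about the classical Schubert varieties, those for $SL_n$. For these the evidence has pointed the other way. Lauritzen and Thomsen~\cite{LT} constructed diagonal splittings of Kempf varieties, the smooth Schubert varieties defined by requiring members of a moving flag to lie in members of a fixed flag. Diagonal splitting of all Schubert varieties in Grassmannians follows by pushing forward. To our knowledge the question has remained open in type $\mathrm A$, and no counterexample was known for any simply laced group.

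We settle the question in type $\mathrm A$. Theorem~\ref{main} states that for every $p$ the Schubert variety of the permutation
\[[6,7,8,9,10,11,1,2,3,4,5]\]
is not diagonally split, not even near its Borel fixed point. This variety is the intersection of a Kempf variety with a dual Kempf variety. It is a local complete intersection and it has a small resolution. The example then propagates: almost all Schubert varieties for $SL_n$ fail to be diagonally split as $n$ grows (Corollary~\ref{almostall}).

The method is adapted from Makhlin's work~\cite{Mak} on a different problem, the dependence of PBW degenerate Schubert varieties on the highest weight. There a geometric property is refuted by comparing a cyclic module with the Cartan component of a tensor product. The Cartan component is estimated through a Minkowski sum of sets of exponents, and an explicit element is shown to separate the two modules. We make the same comparison for the modules attached to Weil divisors on a Schubert variety. A diagonal splitting forces the products of sections to be closed under taking $p$th roots, and we exhibit a monomial for which this fails. Where~\cite{Mak} uses a Minkowski sum to bound the Cartan component from below, we need a bound from above. It is supplied by an exchange rule for exponents (Proposition~\ref{exchange}). No computer calculations are involved.

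Lauritzen and Thomsen also asked, even over $\mathbb C$, whether smooth Schubert varieties satisfy Wahl's conjecture~\cite{Wa} on the surjectivity of Gaussian maps. The corresponding statement for flag varieties was proved in~\cite{Ku} in characteristic zero and in~\cite{LT} for $SL_n$ in positive characteristic. In Section~\ref{smooth} we give a positive answer in type $\mathrm A$ in characteristic other than $2$. That short argument is independent of the rest of the paper and does not need the Schubert variety to be diagonally split.

\section{Preliminaries}

We fix our conventions on splittings and then introduce the Schubert varieties we will use, together with convenient coordinates on them. The ground field $k$ is algebraically closed. Except in Section~\ref{smooth}, it has characteristic $p>0$.

\subsection{Splittings and Schubert varieties}

A \emph{splitting} of a ring $S$ of characteristic $p$ is an additive map $\sigma:S\to S$ with $\sigma(1)=1$ and $\sigma(f^pg)=f\sigma(g)$. It is \emph{compatible} with an ideal $I$ if $\sigma(I)\subset I$.

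\begin{definition}
A variety $X$ is \emph{diagonally split at} $x\in X$ if the local ring of $X\times X$ at $(x,x)$ has a splitting compatible with the ideal of the diagonal.
\end{definition}

A diagonally split variety is diagonally split at each of its points. For a Weil divisor $D$ on a normal variety $X$ we regard $\cO(D)$ as a subsheaf of the function field $k(X)$.

Let $V$ have basis $e_1,\ldots,e_n$, let $F_i$ be the span of $e_1,\ldots,e_i$ and let $\Fl_n$ be the variety of complete flags $V_\bullet$ in $V$. The flag $F_\bullet$ is a point $o\in\Fl_n$. Its stabilizer $B\subset GL_n$ contains the diagonal torus $T$. For $w\in S_n$ the Schubert variety $X_w$ is the closure of $Bw\cdot o$. It is normal (see~\cite[Chapter 3]{BK}) and contains $o$.

\subsection{A small resolution}\label{resolution}

Write $n=r+s$ with $r,s\ge 2$ and set
\[w=[r+1,\ldots,n,1,\ldots,r],\qquad X=X_w.\]
The variety $X$ consists of the flags with $V_i\subset F_{r+i}$ for $i<s$ and $F_j\subset V_{s+j}$ for $j<r$. These conditions are locally given by $\binom s2+\binom r2$ equations and $\dim X=rs$, so $X$ is a local complete intersection.

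Let $\Lambda=\{1,\ldots,r\}\times\{1,\ldots,s\}$ and $d(a,b)=r-a+b$. We call the elements of $\Lambda$ \emph{cells} and the level sets of $d$ \emph{diagonals}. Let $Z$ be the variety of collections of subspaces $E_{a,b}\subset V$, indexed by $(a,b)\in\Lambda$, such that
\[\dim E_{a,b}=d(a,b),\qquad E_{a,b-1}\subset E_{a,b}\subset E_{a-1,b}.\]
Here $E_{a,b}=F_{d(a,b)}$ if $a=0$ or $b=0$. Choosing the subspaces row by row presents $Z$ as a tower of $\bP^1$-bundles. It is a Bott--Samelson variety for $w$, in the form described in~\cite{Mag}. The resolution $\pi:Z\to X$ sends a collection to the flag formed by the $E_{a,b}$ with $a=r$ or $b=s$.

The prime divisors $Z_{a,b}=\{E_{a,b}=E_{a-1,b-1}\}$ have simple normal crossings, and their complement maps isomorphically onto the open Schubert cell. Each of the $rs$ inversions of $w$ gives a Bruhat cover, so $X$ contains $rs$ Schubert divisors. These must be the images of the $rs$ divisors $Z_{a,b}$. Hence $\pi$ is an isomorphism in codimension one, and we may identify the Weil divisors on $Z$ and on $X$, as well as their sections. An integer matrix $D\in\bZ^\Lambda$ will also denote the divisor $\sum D_{a,b}Z_{a,b}$.

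Let $P_{a,b}$ be the Pl\"ucker coordinate of $E_{a,b}$ with indices $1,\ldots,d(a,b)$. It is a section of $\det E_{a,b}^*$, and we denote its zero divisor by $H_{a,b}$. Let $U\subset X$ be the intersection of $X$ with the opposite big cell. This is an affine $T$-stable neighborhood of $o$, and $\pi^{-1}(U)$ is the complement of the $H_{a,b}$ with $a=r$ or $b=s$. Let $Z^\circ\subset\pi^{-1}(U)$ be the complement of all the $H_{a,b}$.

On $Z^\circ$ a nonzero space $E_{a,b}$ of dimension $d$ contains a unique vector of the form
\[v_{a,b}=e_d+z_{a,b}e_{d+1}+(\text{a combination of }e_{d+2},\ldots,e_n).\]
We have $z_{a,b}=0$ when $a=0$ or $b=0$. For $(a,b)\in\Lambda$ put $t_{a,b}=z_{a,b}-z_{a-1,b-1}$, and for $u\in\bZ^\Lambda$ put $t^u=\prod t_{a,b}^{u_{a,b}}$.

\begin{definition}
A cell $(a,b)$ is \emph{inner} if $a<r$ and $b<s$. For a real $r\times s$ matrix $u$ and an inner cell $(a,b)$ let
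\[(\partial u)_{a,b}=u_{a,b}+u_{a+1,b+1}-u_{a,b+1}-u_{a+1,b}.\]
\end{definition}

Inequalities between matrices, as well as the roundings $\lfloor u\rfloor$ and $\lceil u\rceil$, are understood entrywise. The next statement is a form of the Chamber Ansatz of~\cite{BFZ}.

\begin{proposition}\label{coordinates}
The functions $t_{a,b}$ identify $Z^\circ$ with $\bA^{rs}$, and the origin lies over $o$. For $u\in\bZ^\Lambda$ the following equality of divisors holds on $\pi^{-1}(U)$:
\begin{equation}\label{divisor}
\divi(t^{-u})+\sum_{(a,b)\in\Lambda}u_{a,b}Z_{a,b}=\sum_{(a,b)\text{ inner}}(\partial u)_{a,b}H_{a,b}.
\end{equation}
\end{proposition}
\begin{proof}
The vector $v_{a,b}-v_{a-1,b-1}$ lies in $E_{a-1,b}$ and its first $d(a,b)$ coordinates vanish. It therefore equals $t_{a,b}v_{a-1,b}$, and
\[E_{a,b}=E_{a,b-1}+k\,(v_{a-1,b-1}+t_{a,b}v_{a-1,b}).\]
Conversely, any value of $t_{a,b}$ in this formula gives an admissible subspace with $P_{a,b}\ne0$. The first claim follows by induction on the cells.

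The divisor $Z_{a,b}$ is the zero divisor of the natural map of line bundles
\[E_{a,b}/E_{a,b-1}\to E_{a-1,b}/E_{a-1,b-1}.\]
On $Z^\circ$ the Pl\"ucker coordinates trivialize these bundles by $v_{a,b}$ and $v_{a-1,b}$, and the map becomes multiplication by $t_{a,b}$. Hence
\[\divi(t_{a,b})=Z_{a,b}+H_{a-1,b}+H_{a,b-1}-H_{a,b}-H_{a-1,b-1},\]
where the terms with a zero index are omitted. Summing these equalities with coefficients $-u_{a,b}$ gives~\eqref{divisor}.
\end{proof}

The torus $T$ scales $t_{a,b}$ by a character which, up to a common sign, is the simple root number $d(a,b)$. Thus a Laurent polynomial in the $t_{a,b}$ is a $T$-eigenvector exactly when it is homogeneous in the variables of each diagonal.

\section{Cartan components of Weil divisors}\label{general}

This section has two purposes. We turn a diagonal splitting into a statement about a Minkowski sum, and we prove a constraint on the summands.

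\begin{definition}
For Weil divisors $D,D'$ on a normal variety $Y$ and a point $x\in Y$, let $C_x(D,D')\subset\cO(D+D')_x$ be the span of all products $gg'$ with $g\in\cO(D)_x$ and $g'\in\cO(D')_x$.
\end{definition}

\begin{remark}
Let $D,D'$ be effective $B$-stable divisors on a Schubert variety. Evaluation at a point of the open cell generates $H^0(\cO(D))^*$ and $H^0(\cO(D'))^*$ as modules over the unipotent radical of $B$. The tensor product of the two generators generates a submodule of the tensor product, the Cartan component in the sense of~\cite{Mak}. Its dual is the span of the products of sections. So $C_x(D,D')$ is the local version of a dual Cartan component.
\end{remark}

The following is a variant of the standard argument that derives the surjectivity of multiplication from a diagonal splitting (see~\cite[Section 1.5]{BK}, and compare~\cite{Pa,Sm}).

\begin{proposition}\label{roots}
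Let $Y$ be normal and diagonally split at $x$, and let $q$ be a power of $p$. If $f\in k(Y)$ and $f^q\in C_x(qD,qD')$, then $f\in C_x(D,D')$.
\end{proposition}
\begin{proof}
Let $S$ be the local ring of $Y\times Y$ at $(x,x)$ and let $I\subset S$ be the ideal of the diagonal. An iterate of the splitting is an additive map $\sigma:S\to S$ with $\sigma(1)=1$, $\sigma(g^qh)=g\sigma(h)$ and $\sigma(I)\subset I$. Extend it to the fraction field by $\sigma(g/h)=\sigma(gh^{q-1})/h$. It then preserves every localization of $S$, and it preserves $IS_I$. The induced map $\bar\sigma$ on $S_I/IS_I=k(Y)$ satisfies $\bar\sigma(f^q)=f$.

Let $M_j\subset S_I$ be the stalk at $(x,x)$ of $\cO(jD\times Y+Y\times jD')$. The K\"unneth formula, applied to the smooth locus of an affine neighborhood of $x$, shows that $M_j$ is generated over $S$ by $\cO(jD)_x\otimes\cO(jD')_x$. Hence the image of $M_j$ in $k(Y)$ is $C_x(jD,jD')$.

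If $R$ is the localization of $S$ at a prime of height one and $\tau$ is a uniformizer, then $\sigma(\tau^{qm}R)\subset\tau^mR$ for all $m\in\bZ$. Therefore $\sigma(M_q)\subset M_1$. It follows that $\bar\sigma$ maps $C_x(qD,qD')$ into $C_x(D,D')$.
\end{proof}

We return to the variety $X$ of Subsection~\ref{resolution}. For $D\in\bZ^\Lambda$ we have $H^0(U,\cO(D))\subset t^{-D}k[t_{a,b}]$.

\begin{definition}
Let $\Gamma(D)$ be the set of $u\in\bZ^\Lambda$ such that $t^{-u}$ occurs with a nonzero coefficient in some element of $H^0(U,\cO(D))$.
\end{definition}

Every $u\in\Gamma(D)$ satisfies $u\le D$.

\begin{cor}\label{minkowski}
Let $\mu,\nu$ be $r\times s$ matrices over $\bZ[1/p]$ such that $\partial\mu\ge0$, $\partial\nu\ge0$ and $\mu+\nu$ has integer entries. If $X$ is diagonally split at $o$, then
\[\mu+\nu\in\Gamma(\lceil\mu\rceil)+\Gamma(\lceil\nu\rceil).\]
\end{cor}
\begin{proof}
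Put $D=\lceil\mu\rceil$, $D'=\lceil\nu\rceil$ and $f=t^{-\mu-\nu}$. Choose a power $q$ of $p$ for which $q\mu$ and $q\nu$ are integral. By~\eqref{divisor}, the monomials $t^{-q\mu}$ and $t^{-q\nu}$ are sections of $\cO(qD)$ and $\cO(qD')$ over $U$. Their product is $f^q$, so $f\in C_o(D,D')$ by Proposition~\ref{roots}.

Clearing denominators, we get $cf=\sum g_ig_i'$, where $c\in k[U]$ does not vanish at $o$ and $g_i,g_i'$ are sections of $\cO(D),\cO(D')$ over $U$. The function $c$ is a polynomial in the $t_{a,b}$ with nonzero constant term. Hence the monomial $f$ occurs in $cf$, and so it occurs in one of the products $g_ig_i'$.
\end{proof}

We will not need a full description of $\Gamma(D)$. The following exchange rule is enough.

\begin{proposition}\label{exchange}
Let $u\in\Gamma(D)$ and let $(a,b)$ be an inner cell. There exist $u',u''\in\Gamma(D)$ which agree with $u$ outside the cells $(a,b)$ and $(a+1,b+1)$ and satisfy
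\[u'_{a,b}+u''_{a+1,b+1}\ge u_{a,b+1}+u_{a+1,b}.\]
\end{proposition}
\begin{proof}
Choose a $T$-eigenvector $g\in H^0(U,\cO(D))$ in which $t^{-u}$ occurs. Let $d=d(a,b)$ and let $\Lambda_d$ be the diagonal through $(a,b)$. Write
\[t^Dg=\sum_m t^mh_m,\]
where $m$ runs over nonnegative integer matrices vanishing on $\Lambda_d$ and each $h_m$ is a polynomial in the variables of $\Lambda_d$. Since $g$ is an eigenvector, each $h_m$ is homogeneous, and all $m$ with $h_m\ne0$ have the same sum of entries $N$.

We first bound the degree of $h_m$. Let $W$ be the intersection of the divisors $Z_\beta$ with $\beta\notin\Lambda_d$. On $W$ we have $E_\beta=F_{d(\beta)}$ for $\beta\notin\Lambda_d$, while the $E_\beta$ with $\beta\in\Lambda_d$ vary independently between $F_{d-1}$ and $F_{d+1}$. So $W$ is a product of projective lines with affine coordinates $z_\beta$, $\beta\in\Lambda_d$. As a section of $\cO(D)$, the function $g$ vanishes to order $N$ along $W$. Its leading term is a section over $W\cap\pi^{-1}(U)$ of
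\[\cO(D)\otimes\mathcal I_W^N/\mathcal I_W^{N+1}=\bigoplus_{m}\cO(D-m)|_W,\]
where the sum is over the $m$ as above with sum of entries $N$. The component indexed by $m$ is $h_m\cdot t^{-(D-m)}$.

Fix finite values of all the $z_\beta$ except $z_{a,b}$. This gives a projective line in $W$, which lies in $\pi^{-1}(U)$ because $(a,b)$ is inner. The line meets $H_{a,b}$ with multiplicity one at $z_{a,b}=\infty$ and meets no other $H_\beta$. By~\eqref{divisor}, the rational section $t^{-(D-m)}$ of $\cO(D-m)$ has order $(\partial(D-m))_{a,b}$ at that point. Regularity of the component now means that $h_m$, written in the variables $z_\beta$, satisfies
\begin{equation}\label{degree}
\deg_{z_{a,b}}h_m\le\delta,\qquad\text{where }\delta=(\partial D)_{a,b}+m_{a,b+1}+m_{a+1,b}.
\end{equation}

Next put $\xi=t_{a,b}$ and $\eta=t_{a+1,b+1}$. View $t^Dg$ as a polynomial in the remaining variables with coefficients in $k[\xi,\eta]$. Let $G(\xi,\eta)$ be the coefficient of the monomial whose exponents are the corresponding entries of $D-u$. It is a nonzero binary form. It is one of the coefficients of $h_m$, where $m$ agrees with $D-u$ off $\Lambda_d$.

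Use $\xi$, $\xi+\eta$ and the other $t_\beta$ with $\beta\in\Lambda_d$ as coordinates. Only $\xi$ depends on $z_{a,b}$. By~\eqref{degree}, the form $G$ is thus a power of $\xi+\eta$ times a form of degree at most $\delta$. So if $i$ is the least exponent of $\xi$ in $G(\xi,\eta)$ and $j$ is the least exponent of $\eta$, then $i+j\le\delta$.

The monomials of $G$ attaining these exponents give monomials $t^{-u'}$ and $t^{-u''}$ of $g$. Both $u'$ and $u''$ agree with $u$ outside the two cells, and
\[u'_{a,b}+u''_{a+1,b+1}=D_{a,b}+D_{a+1,b+1}-i-j\ge D_{a,b}+D_{a+1,b+1}-\delta=u_{a,b+1}+u_{a+1,b}.\qedhere\]
\end{proof}

\section{Counterexamples}\label{counterex}

We now specialize to
\[r=5,\qquad s=6,\qquad w=[6,7,8,9,10,11,1,2,3,4,5].\]

\begin{theorem}\label{main}
For every prime $p$ the Schubert variety $X_w\subset\Fl_{11}$ is not diagonally split at $o$. In particular, it is not diagonally split.
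\end{theorem}

We will construct two matrices that violate the conclusion of Corollary~\ref{minkowski}. Choose $y\in\bZ[1/p]$ with $1/2<y<2/3$ and put $x=1-y$. The fractional parts of our matrices will be
\[
\varphi=\begin{pmatrix}
0&x&x&y&y&0\\
2y-1&y&y&0&0&x\\
y&0&0&x&0&x\\
y&0&y&0&y&0\\
0&x&0&0&0&0
\end{pmatrix},\qquad
\psi=\begin{pmatrix}
0&y&y&x&x&0\\
2x&x&x&0&0&y\\
x&0&0&y&0&y\\
x&0&x&0&x&0\\
0&y&0&0&0&0
\end{pmatrix}.
\]
All entries lie in $[0,1)$, and
\[\varphi+\psi=\lceil\varphi\rceil=\lceil\psi\rceil.\]
Denote this matrix of zeros and ones by $J$.

Every integer $4\times5$ matrix is of the form $\partial L$ with $L$ integral: take the first row and column of $L$ to be zero and solve for the other entries in turn. Choose integer matrices $L,L'$ with $\partial L=-\lfloor\partial\varphi\rfloor$ and $\partial L'=-\lfloor\partial\psi\rfloor$, and set
\[\mu=L+\varphi,\qquad\nu=L'+\psi.\]
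These matrices satisfy the hypotheses of Corollary~\ref{minkowski}. It is convenient to shift the two sets of exponents:
\[\Sigma_\varphi=\Gamma(\lceil\mu\rceil)-L,\qquad\Sigma_\psi=\Gamma(\lceil\nu\rceil)-L'.\]
Every element $\ep$ of either set satisfies $\ep\le J$.

Let $\Sigma$ be $\Sigma_\varphi$ or $\Sigma_\psi$, and let $\kappa$ be $\lfloor\partial\varphi\rfloor$ or $\lfloor\partial\psi\rfloor$ accordingly. Proposition~\ref{exchange} says that for $\ep\in\Sigma$ and an inner cell $(a,b)$ there are $\ep',\ep''\in\Sigma$, equal to $\ep$ outside $(a,b)$ and $(a+1,b+1)$, with
\begin{equation}\label{rule}
\ep'_{a,b}+\ep''_{a+1,b+1}\ge\ep_{a,b+1}+\ep_{a+1,b}+\kappa_{a,b}.
\end{equation}

\begin{lemma}\label{philemma}
No $\ep\in\Sigma_\varphi$ satisfies both $\ep\ge0$ and $\ep_{4,3}=1$.
\end{lemma}
\begin{proof}
A direct calculation gives
\[\kappa=\lfloor\partial\varphi\rfloor=\begin{pmatrix}
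0&0&-1&0&1\\
-1&0&1&-1&0\\
0&0&-1&1&-1\\
1&-1&0&-1&0
\end{pmatrix}.\]
The bound $y<2/3$ is used for the entry $\kappa_{1,3}=\lfloor1-3y\rfloor$.

We begin with three bounds which hold for every $\ep\in\Sigma_\varphi$.
\begin{enumerate}[label=(\roman*)]
\item If $\ep_{4,3}=1$, then $\ep_{5,2}\le0$ and $\ep_{3,4}\le0$.
\item If $\ep_{4,5}=1$, then $\ep_{3,6}\le0$.
\item If $\ep_{4,5}=1$ and $\ep_{3,5}=0$, then $\ep_{2,6}\le0$.
\end{enumerate}
For (i) apply~\eqref{rule} at $(4,2)$ and at $(3,3)$, and for (ii) apply it at $(3,5)$. In each case the left side is at most $0$ because $\ep',\ep''\le J$. For (iii) apply~\eqref{rule} at $(2,5)$. Here $\ep'_{2,5}\le J_{2,5}=0$, and $\ep''_{3,6}\le0$ by (ii).

Now suppose that $\ep\ge0$ and $\ep_{4,3}=1$. Then $\ep$ vanishes wherever $J$ does. We modify $\ep$ in ten steps, staying inside $\Sigma_\varphi$. At each step we apply~\eqref{rule} to the current matrix and bound one summand on the left from above. This forces the other summand to be at least $1$, hence equal to $1$. We then replace $\ep$ by whichever of $\ep',\ep''$ has that entry equal to $1$. Only the \emph{bounded} cell and the \emph{raised} cell can change in such a step.
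\[
\begin{array}{c|c|l|l|c}
\text{step}&(a,b)&\text{right side of \eqref{rule}}&\text{bounded cell}&\text{raised cell}\\ \hline
1&(4,1)&\ep_{4,2}+\ep_{5,1}+1=1&\ep''_{5,2}\le0\text{ by (i)}&(4,1)\\
2&(3,1)&\ep_{3,2}+\ep_{4,1}=1&\ep''_{4,2}\le0&(3,1)\\
3&(2,3)&\ep_{2,4}+\ep_{3,3}+1=1&\ep''_{3,4}\le0\text{ by (i)}&(2,3)\\
4&(2,2)&\ep_{2,3}+\ep_{3,2}=1&\ep''_{3,3}\le0&(2,2)\\
5&(2,1)&\ep_{2,2}+\ep_{3,1}-1=1&\ep''_{3,2}\le0&(2,1)\\
6&(3,4)&\ep_{3,5}+\ep_{4,4}+1=1&\ep'_{3,4}\le0\text{ by (i)}&(4,5)\\
7&(1,5)&\ep_{1,6}+\ep_{2,5}+1=1&\ep''_{2,6}\le0\text{ by (iii)}&(1,5)\\
8&(1,4)&\ep_{1,5}+\ep_{2,4}=1&\ep''_{2,5}\le0&(1,4)\\
9&(1,3)&\ep_{1,4}+\ep_{2,3}-1=1&\ep''_{2,4}\le0&(1,3)\\
10&(1,2)&\ep_{1,3}+\ep_{2,2}=2&\ep''_{2,3}\le1&(1,2)
\end{array}
\]
The bounds with no reference come from $\ep''\le J$. The cells $(4,3)$ and $(3,5)$ never change, and $(4,5)$ does not change after step~6, so (i) and (iii) apply where indicated. No cell is used in the third column after it has appeared as a bounded cell. Each entry used in that column is therefore either an original zero or an entry raised to $1$ at an earlier step. This gives the values shown.

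After step~10 we have $\ep_{1,2}=\ep_{2,1}=1$. Applying~\eqref{rule} at $(1,1)$ gives $\ep'_{1,1}+\ep''_{2,2}\ge2$. This is impossible because $J_{1,1}+J_{2,2}=1$.
\end{proof}

The second set requires only half of this argument.

\begin{lemma}\label{psilemma}
No $\ep\in\Sigma_\psi$ satisfies both $\ep\ge0$ and $\ep_{4,3}=1$.
\end{lemma}
\begin{proof}
The matrices $\lfloor\partial\psi\rfloor$ and $\lfloor\partial\varphi\rfloor$ agree at the cells $(4,2)$, $(3,3)$, $(4,1)$, $(3,1)$, $(2,3)$ and $(2,2)$. So the bound (i) and steps 1--4 of the previous proof apply to $\Sigma_\psi$ unchanged. Starting from an element as in the statement, they produce $\ep\in\Sigma_\psi$ with $\ep_{2,2}=\ep_{3,1}=1$. Since $(\partial\psi)_{2,1}=0$, applying~\eqref{rule} at $(2,1)$ gives $\ep'_{2,1}+\ep''_{3,2}\ge2$. This is impossible because $J_{2,1}+J_{3,2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
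Suppose that $X_w$ is diagonally split at $o$. By Corollary~\ref{minkowski} we have $J=\ep+\zeta$ with $\ep\in\Sigma_\varphi$ and $\zeta\in\Sigma_\psi$. Both summands are at most $J$, so both are nonnegative. As $J_{4,3}=1$, one of them has entry $1$ at $(4,3)$. This contradicts Lemma~\ref{philemma} or Lemma~\ref{psilemma}.
\end{proof}

\begin{cor}\label{almostall}
Suppose that eleven consecutive entries of $v\in S_N$ are in the same relative order as the entries of $w$. Then $X_v$ fails to be diagonally split at some point. Consequently, for every $p$ the proportion of diagonally split Schubert varieties in $\Fl_N$ is at most $(1-1/11!)^{\lfloor N/11\rfloor}$.
\end{cor}
\begin{proof}
Consider the projection of $\Fl_N$ which forgets the ten subspaces separating these eleven positions. Its fiber is $\Fl_{11}$. The part of $X_v$ lying over the open cell of its image is isomorphic to $\bA^m\times X_w$ for some $m$.

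Suppose that this product is diagonally split at $(0,o)$, with splitting $\sigma$. Let $\iota$ and $\rho$ be the maps between the local rings of the squares induced by the projection onto $X_w$ and by the inclusion of $0\times X_w$. Both respect the ideals of the diagonals, and $\rho\iota$ is the identity. So $\rho\sigma\iota$ splits $X_w$ diagonally at $o$, contrary to Theorem~\ref{main}.

For the last claim, note that the relative orders in $\lfloor N/11\rfloor$ disjoint windows of a uniformly random permutation are independent and uniform.
\end{proof}

\begin{remark}
The same retraction argument applies to the matrix Schubert variety of $w$, which has an open subset isomorphic to $U\times B$. Thus Schubert determinantal rings, unlike the classical determinantal rings, need not be diagonally split. Also, $X_w$ occurs as a Schubert variety for every group whose Dynkin diagram contains $\mathrm A_{10}$. This gives counterexamples in all four classical series for every $p$.
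\end{remark}

\begin{remark}
For $p=2$ there is a smaller example, the permutation $[5,6,7,8,1,2,3,4]$. Take $x=y=1/2$ and use the lower left $4\times4$ corner of $\varphi$ as the fractional part of both $\mu$ and $\nu$. The bound (i) and steps 1--5 involve only this corner. Step~5 is already a contradiction, since now $\varphi_{2,1}=0$. We do not claim that $n=8$ or $n=11$ is minimal.
\end{remark}

\section{Gaussian maps in the smooth case}\label{smooth}

In this section the characteristic of $k$ is zero or odd. For line bundles $L_1,L_2$ on a smooth projective variety $Y$, the \emph{Gaussian map} is
\[H^0(Y\times Y,\mathcal I_\Delta\otimes(L_1\boxtimes L_2))\to H^0(Y,\Omega^1_Y\otimes L_1\otimes L_2),\]
where $\mathcal I_\Delta$ is the ideal sheaf of the diagonal. Let $\mathcal F$ be the variety of partial flags $V_{d_1}\subset\ldots\subset V_{d_l}$ in $V$. The Gaussian map of $\mathcal F$ is surjective when $L_1$ and $L_2$ are ample (\cite{Ku,LT}).

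\begin{theorem}\label{wahl}
Let $Y\subset\mathcal F$ be a smooth Schubert variety. The Gaussian map of $Y$ is surjective for all ample $L_1,L_2$.
\end{theorem}

Ample line bundles on $Y$ extend to ample line bundles on $\mathcal F$ (see~\cite[Section 2.2]{Br}). We fix such extensions and put $L=L_1\otimes L_2$. Call a subbundle of the trivial bundle $V$ \emph{standard} if it is one of the $V_{d_i}$ or one of the $F_j$.

\begin{lemma}\label{acyclic}
Let $I,K$ be standard subbundles, with $I\subset K$ if both are among the $V_{d_i}$. Then $\Hom(V/K,I)\otimes L$ has no higher cohomology on $Y$, and its tensor product with $\mathcal I_Y$ has no higher cohomology on $\mathcal F$.
\end{lemma}
\begin{proof}
Put $Q_i=V_{d_i}/V_{d_{i-1}}$, where $d_0=0$ and $d_{l+1}=n$. The bundle $\Hom(V/K,I)$ has a filtration whose quotients are of the form $\cO$, $Q_i$, $Q_j^*$ or $Q_i\otimes Q_j^*$. Here $i\le l$, $j\ge2$, and $i<j$ in the last case.

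Write $\om_d$ for the class of $\det V_d^*$ on $\Fl_n$, with $\om_0=\om_n=0$. The bundles $Q_i$ and $Q_j^*$ are the derived direct images from $\Fl_n$ of the line bundles of classes $\om_{d_i-1}-\om_{d_i}$ and $\om_{d_{j-1}+1}-\om_{d_{j-1}}$. For $i<j$ the sum of these classes gives $Q_i\otimes Q_j^*$. The class of $L$ has coefficient at least $2$ at each of $\om_{d_1},\ldots,\om_{d_l}$. So after tensoring with $L$, every quotient is the derived direct image of a line bundle of dominant weight.

Such a line bundle has no higher cohomology on $\Fl_n$ or on the Schubert variety which is the preimage of $Y$, and the restriction of its sections is surjective (\cite[Section 3.1]{BK}). Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wahl}]
Consider a subbundle $\mathcal N=\sum_i\Hom(V/K_i,I_i)$ of $\End(V)$, over $\mathcal F$ or over $Y$. Assume that $I_i\subset K_i$ are standard, that the $I_i$ are totally ordered by inclusion, and that so are the $K_i$. After discarding redundant summands we may assume that both sequences increase. The partial sums then filter $\mathcal N$ with quotients
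\[\Hom(V/K_i,I_i)\big/\Hom(V/K_i,I_{i-1}),\qquad I_0=0.\]
The corresponding vanishing statement of Lemma~\ref{acyclic} therefore holds for $\mathcal N$ as well.

The bundle $\Omega^1_{\mathcal F}=\sum_i\Hom(V/V_{d_i},V_{d_i})$ has this form. Hence $H^1(\mathcal F,\mathcal I_Y\otimes\Omega^1_{\mathcal F}\otimes L)=0$.

By~\cite[Theorem 1.1]{GR}, the smooth variety $Y$ is defined by noncrossing inclusions. This means that it is given by conditions $V_d\subset F_c$ and $F_{c'}\subset V_{d'}$, where any two conditions of different kinds satisfy $d'\le d$ or $c\le c'$. Intersections of Schubert varieties are reduced (\cite[Chapter 2]{BK}). So the conormal bundle $N^*$ of $Y$ is the sum of the conormal bundles of the individual conditions, which are $\Hom(V/F_c,V_d)$ and $\Hom(V/V_{d'},F_{c'})$. For two conditions of different kinds, one of the chains
\[F_{c'}\subset V_{d'}\subset V_d\subset F_c,\qquad V_d\subset F_c\subset F_{c'}\subset V_{d'}\]
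holds on all of $Y$. Thus $N^*$ also has the form above, and $H^1(Y,N^*\otimes L)=0$.

The two vanishing statements show that both maps
\[H^0(\mathcal F,\Omega^1_{\mathcal F}\otimes L)\to H^0(Y,\Omega^1_{\mathcal F}|_Y\otimes L)\to H^0(Y,\Omega^1_Y\otimes L)\]
are surjective. Gaussian maps commute with restriction, so the theorem follows from the case $Y=\mathcal F$.
\end{proof}

\begin{remark}
The obstruction of Section~\ref{counterex} disappears at a smooth point, where all divisors are Cartier and $C_x(D,D')=\cO(D+D')_x$. Together with Theorem~\ref{wahl} and the results of~\cite{LT}, this suggests a question which we leave open: is every smooth Schubert variety of type $\mathrm A$ diagonally split?
\end{remark}

\end{document}
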